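\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\m}{\operatorname{m}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Three-variable Mahler measures and $_5F_4$ transformations
for all values of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
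\maketitle

\begin{abstract}
Rogers reduced two families of three-variable Mahler measures to hypergeometric ones when the parameter is sufficiently large. We find the exact range of his identities, give a reduction for every complex parameter, and determine all linear functional relations with algebraic arguments between the five families involved. We also obtain an explicit series for the Mahler measure of $x^4+y^4+z^4+1+kxyz$ when $0<k\le4$.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns two identities of Rogers, and what becomes of them when the parameter is no longer large. The Mahler measure $\m(P)$ of a Laurent polynomial is the mean value of $\log|P|$ on the unit torus. With the abbreviations $X=x+x^{-1}$, $Y=y+y^{-1}$ and $Z=z+z^{-1}$, the five families in question are
\begin{align*}
g_1(u)&=\m(u+X+Y+Z),\\
g_2(u)&=\m(4-u+XY+XZ+YZ),\\
f_2(u)&=2\m\left(u^{1/2}+XYZ\right),\\
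f_3(u)&=\m\left(u-X^2Y^2(1+z)^3z^{-2}\right),\\
f_4(u)&=4\m\left(x^4+y^4+z^4+1+u^{1/4}xyz\right).
\end{align*}
The first two were studied by Bertin \cite{Be}, and the other three are $_5F_4$ functions for large $u$. Rogers proved \cite[Theorem 2.5]{Ro} that if $|z|$ is sufficiently large, then
\begin{align}
g_1\left(3(z+z^{-1})\right)&=\frac1{20}f_4\left(\frac{9(3+z^2)^4}{z^6}\right)+\frac3{20}f_4\left(\frac{9(3+z^{-2})^4}{z^{-6}}\right),\label{R1}\\
g_2(z)&=-\frac1{15}f_3\left(\frac{(16-z)^3}{z^2}\right)+\frac8{15}f_3\left(\frac{(z-4)^3}{z}\right).\label{R2}
\end{align}
His method, like that of \cite{LR}, is to write each measure in terms of a single $q$-series $G$ which satisfies a Hecke relation.

Several authors have since needed smaller parameters. Samart worked with the $q$-series along vertical half-lines, and obtained many $L$-value formulas as well as a five-term functional equation \cite{Sa1,Sa2}. Guttmann and Rogers found $_5F_4$ expressions for the spanning tree constants of the three-dimensional lattices, one of which is $g_1(6)$ \cite{GR}. Fei found ten more relations in other $K3$ families, but left open the region in which the continued series equals the Mahler measure \cite{Fe}. Zheng reached individual values of $f_4$ by continuing along paths certified with interval arithmetic \cite{Z2}. He also observed numerically that Samart's conjectured value of $f_4(81)$ is incorrect, and asked for the true one \cite{Z1}.

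We will remove the size restriction altogether. After some preparation in Section \ref{range}, we show in Section \ref{reduction} that for \emph{every} $u\in\CC$ there is an explicit formula
\[
60\,g_1(u)=\sum_i n_i f_2(u_i),
\]
with $n_i\in\ZZ$ and $u_i$ algebraic over $\QQ(u)$. The same is true of $120\,g_2(u)$ for $u\ne0$, while $g_2(0)=\frac12f_4(0)$. The proof uses a second functional equation for $G$, which is a parallelogram law. That law also produces identities which do not follow from the Hecke relation. For instance, if $x$ is near $\ii$, then
\begin{equation}\label{eight}
5\sum_\alpha f_2\left(\frac{16}{\alpha(1-\alpha)}\right)=2\sum_\alpha f_4\left(\frac{16(2-\alpha)^4}{\alpha^2(1-\alpha)}\right),
\end{equation}
where $\alpha$ runs over the four numbers $x^{\pm2}$ and $\left(\frac{1-x}{1+x}\right)^{\pm2}$.

In Section \ref{all} we prove that nothing else can occur. Every linear relation between the five families, with non-constant algebraic arguments and valid on some disc, follows from these two functional equations. No assumption is made about zeros on the torus. In Section \ref{sharp} we deduce the largest open sets on which Rogers' own identities hold. For Eq.~\eqref{R1} this set is $|z|>3$. For Eq.~\eqref{R2} it is bounded by algebraic curves, and the best radius is $16(2+\sqrt5)$.

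Finally, Section \ref{inside} treats $f_4$ on the positive interval where its $_5F_4$ formula fails. If $H_n=1+\frac12+\dots+\frac1n$, then for $0<u\le256$
\begin{equation}\label{f4series}
f_4(u)=\frac{14\zeta(3)}{\pi^2}+\frac{3}{4\pi^2}\sum_{n=0}^\infty\frac{(\frac12)_n^4\,u^{n+1/2}}{(4n+2)!}\left(4H_{4n+2}-8H_{2n}+4H_n+\log\frac{256}{u}\right).
\end{equation}

\section{The range of the hypergeometric and $q$-series formulas}\label{range}

Let $\tau$ lie in the upper half-plane $\HH$, let $q=\e^{2\pi\ii\tau}$, and put
\[
G(\tau)=2\pi\Im\tau+240\sum_{n=1}^\infty n^2\log|1-q^n|.
\]
This function is harmonic, and $\partial G/\partial\tau=-\pi\ii E_4(\tau)$, where $E_4$ is the normalized Eisenstein series of weight $4$. For each prime $p$ it satisfies the Hecke relation \cite{Ro}
\begin{equation}\label{hecke}
\sum_{k=0}^{p-1}G\left(\frac{\tau+k}{p}\right)+p^2G(p\tau)=(1+p^3)G(\tau).
\end{equation}
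In terms of $\eta_k=\eta(k\tau)$, the modular functions used in \cite{Be,Ro} are
\begin{gather*}
s_2=\frac{\eta_2^{48}}{\eta_1^{24}\eta_4^{24}},\qquad
s_3=\left(\frac{\eta_1^6}{\eta_3^6}+27\frac{\eta_3^6}{\eta_1^6}\right)^2,\qquad
s_4=\left(\frac{\eta_1^{12}}{\eta_2^{12}}+64\frac{\eta_2^{12}}{\eta_1^{12}}\right)^2,\\
t_1=\left(\frac{\eta_1\eta_6}{\eta_2\eta_3}\right)^6+\left(\frac{\eta_2\eta_3}{\eta_1\eta_6}\right)^6,\qquad
t_2=-\left(\frac{\eta_1\eta_3}{\eta_2\eta_6}\right)^6.
\end{gather*}
For $j=2,3,4$ let $(c_j,d_j)=(64,8),(108,12),(256,24)$. Using the principal branch, define a harmonic function on $\CC\setminus[0,c_j]$ by
\[
F_j(u)=\Re\left[\log u-\frac{d_j}{u}\,{_5F_4}\left(\substack{1+\frac1j,\,\frac32,\,2-\frac1j,\,1,\,1\\2,\,2,\,2,\,2};\frac{c_j}{u}\right)\right].
\]
We start from Theorem 2.1, Proposition 2.2 and Theorem 2.3 of \cite{Ro}, simplified by Eq.~\eqref{hecke}.

\begin{theorem}[Bertin, Rogers]\label{known}
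If $|u|$ is large, then $f_j(u)=F_j(u)$. If $\Im\tau$ is large, then
\begin{align}
15f_2(s_2(\tau))&=4G(4\tau)-G(\tau),\label{qf2}\\
8f_3(s_3(\tau))&=3G(3\tau)-G(\tau),\label{qf3}\\
3f_4(s_4(\tau))&=2G(2\tau)-G(\tau),\label{qf4}\\
60g_1(t_1(\tau))&=-G(\tau)+2G(2\tau)-3G(3\tau)+6G(6\tau),\label{qg1}\\
120g_2(t_2(\tau))&=G(\tau)-8G(2\tau)-3G(3\tau)+24G(6\tau).\label{qg2}
\end{align}
\end{theorem}

All five measures are continuous in $u$ \cite{Bo2}, and each is harmonic wherever its polynomial has no zero on the torus. Thus $f_2$, $g_1$ and $g_2$ are harmonic off $[0,64]$, $[-6,6]$ and $[0,16]$ respectively. For $f_3$ and $f_4$ we need the open sets
\begin{align*}
A_3&=\left\{r\e^{\ii\theta}:\ |\theta|<\pi/2,\ 0<r<128\cos^3\theta\right\},\\
A_4&=\left\{k^4:\ |\Re k|^{2/3}+|\Im k|^{2/3}<4^{2/3}\right\}.
\end{align*}
The astroid which defines $A_4$ also appears in \cite{Z1}.

\begin{proposition}\label{exact}
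Each $F_j$ extends continuously to $\CC$, and $f_2=F_2$ everywhere. For $j=3,4$ we have $f_j(u)=F_j(u)$ if $u\notin A_j$, and $f_j(u)>F_j(u)$ if $u\in A_j$.
\end{proposition}

\begin{proof}
The statement about $f_2$ follows by harmonic continuation.

For $f_4$, note that $(x^4+y^4+z^4+1)/(xyz)$ is a sum of four unimodular numbers, uniformly distributed subject to having product $1$. So is $Xz+Y/z$. Let $\lambda$ be a root of $\lambda^2+k\lambda+XY=0$ of largest modulus. Jensen's formula in $z$ gives
\begin{equation}\label{jensen}
\tfrac14f_4(k^4)=\m(k+Xz+Y/z)=\big\langle\log\max(|\lambda|,|X|,|Y|)\big\rangle,
\end{equation}
where the brackets denote the mean over $x$ and $y$. Since $|XY|^{1/2}\le|\lambda|\le|k|+2$, the function $\langle\log|\lambda|\rangle$ is continuous in $k$. It is harmonic for $k^4\notin[0,256]$, because the two roots have equal modulus only when $k^2/(4XY)\in[0,1]$. It agrees with \eqref{jensen} for large $k$, so it equals $\frac14F_4(k^4)$.

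By the argument principle, $|\lambda|<\max(|X|,|Y|)$ exactly when $k$ is inside the ellipse traced by $Xz+Y/z$. The semi-axes $|X+Y|$ and $|X-Y|$ range over all pairs $(a,b)$ with $a+b\le4$. Over these pairs, the infimum of $(\Re k/a)^2+(\Im k/b)^2$ is
\[
\tfrac1{16}\left(|\Re k|^{2/3}+|\Im k|^{2/3}\right)^3.
\]
Hence the inequality holds on a set of positive measure if $k^4\in A_4$, and never holds otherwise.

For $f_3$, put
\[
\beta(t)=16(1+t)^3/t^2,\qquad \rho=X^2Y^2/16\in[0,1],
\]
so that $f_3(u)=\m(u-\rho\beta(z))$. The curve $\beta(\e^{\ii\theta})=128\cos^3(\theta/2)\e^{-\ii\theta/2}$ runs once clockwise around $\partial A_3$. Therefore the equation $\beta(t)=w$ has one root with $|t|>1$ if $w\notin\overline{A}_3$, and two if $w\in A_3$.

The finite critical values of $\beta$ are $0$ and $108$. So the root $t(w)\sim w/16$ continues from infinity to $\CC\setminus[0,108]$. Its two boundary values on the cut are conjugate, and thus $|t(w)|$ is continuous on $\CC$. We have $|t(w)|>1$ outside $\overline A_3$ by continuity from infinity. The same holds in $A_3$, because $t(128)=2+\sqrt5$. By Jensen's formula, the Mahler measure of $u-\rho\beta(z)$ with respect to $z$ is at least $\log|16\rho\,t(u/\rho)|$, with strict inequality exactly when $u\in\rho A_3$.

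This logarithm lies between $\log16\rho$ and $\log(|u|+128)$. Its mean is therefore continuous in $u$ and harmonic off $[0,108]$, so it equals $F_3(u)$. Finally, $u\in\rho A_3$ for an interval of values of $\rho$ if $u\in A_3$, and for no $\rho\in(0,1]$ otherwise.
\end{proof}

In particular $f_3(u)>F_3(u)$ for $108\le u<128$. On that interval, formulas derived from the $q$-series, such as the one in \cite{Sa2}, should be read as formulas for $F_3$.

To each modular function $s$ in the table below we attach a closed set $D(s)\subset\HH$, by deleting the listed discs and their integer translates.
\[
\begin{array}{c|c|c|c}
s&\text{group}&\text{deleted discs}&\text{segment}\\\hline
s_2&\Gamma_0(4)+&|\tau|<1/2&[0,64]\\
s_3&\Gamma_0(3)+&|\tau|<1/\sqrt3&[0,108]\\
s_4&\Gamma_0(2)+&|\tau|<1/\sqrt2&[0,256]\\
t_1^2&\Gamma_0(6)+&|\tau|<1/\sqrt6,\ \ |\tau-\frac12|<1/\sqrt{12}&[0,36]\\
t_2&\Gamma_0(6)+3&|\tau\pm\frac16|<1/6,\ \ |\tau-\frac12|<1/\sqrt{12}&[0,16]
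\end{array}
\]
We use the following classical facts. Each $s$ is a Hauptmodul for the listed group, in the notation of \cite{CN}, and the part of $D(s)$ with $|\Re\tau|\le\frac12$ is a fundamental domain. The right half of that domain is mapped conformally onto a half-plane, with the circular sides going to the listed segment. Consequently $s$ maps the interior of $D(s)$, taken modulo $\ZZ$, bijectively onto the complement of the segment. It maps $D(s)$ onto $\CC$, except that $s_2$ and $t_2$ take the value $0$ at a cusp.

\begin{theorem}\label{qrange}
Equations \eqref{qf2}, \eqref{qg1} and \eqref{qg2} hold throughout $D(s_2)$, $D(t_1^2)$ and $D(t_2)$ respectively. With $F_j$ in place of $f_j$, equations \eqref{qf3} and \eqref{qf4} hold throughout $D(s_j)$. For $f_j$ itself they hold at a point $\tau\in D(s_j)$ if and only if $s_j(\tau)\notin A_j$.
\end{theorem}

\begin{proof}
We argue as Rodriguez-Villegas does in \cite{RV}. Once $f_3$ and $f_4$ are replaced by $F_3$ and $F_4$, both sides of each equation are continuous on $D(s)$ and harmonic in its connected interior. They agree when $\Im\tau$ is large, and hence on $D(s)$. The last assertion is Proposition \ref{exact}.
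\end{proof}

\section{A reduction to $_5F_4$ functions for every parameter}\label{reduction}

Rogers inverted Eq.~\eqref{qf2} for large $\Im\tau$. To reach all values of $g_1$ and $g_2$ we must invert it far outside $D(s_2)$. The next lemma makes this possible. It expresses the familiar equivariance of Eisenstein--Kronecker series, and the lattice sum in its proof is the one used in \cite{Be,Sa2}.

\begin{lemma}\label{parallelogram}
If $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\ZZ)$ and $\epsilon=\pm1$, then
\begin{equation}\label{quad}
G(\gamma\tau)=d(d+\epsilon c)\,G(\tau)+c(c+\epsilon d)\,G\left(\frac{-1}{\tau}\right)-\epsilon cd\,G\left(\frac{-1}{\tau-\epsilon}\right).
\end{equation}
\end{lemma}

\begin{proof}
For a lattice $L\subset\CC$, define a real quadratic form in $v\in\CC$ by
\[
Q_L(v)=\frac{30\vol L}{\pi^3}\sum_{0\ne\lambda\in L}\left(\frac{4(\Re\lambda\bar v)^2}{|\lambda|^6}-\frac{|v|^2}{|\lambda|^4}\right).
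\]
Take $L=\ZZ+\ZZ\tau$, $v=1$ and $\lambda=m\tau+n$. The terms with $m=0$ contribute $2\pi\Im\tau$. For $m\neq0$ the summand equals $-\Im(\lambda^{-3})/(m\Im\tau)$. Since $\sum_n(m\tau+n)^{-3}=4\pi^3\ii\sum_{k\ge1}k^2q^{mk}$ for $m>0$, we obtain $Q_L(1)=G(\tau)$.

Now $Q_{\mu L}(\mu v)=Q_L(v)$ for $\mu\in\CC^\times$, so
\begin{equation}\label{GQ}
G(\gamma\tau)=Q_L(c\tau+d).
\end{equation}
Eq.~\eqref{quad} expresses this quadratic form through its values at $1$, $\tau$ and $\tau-\epsilon$.
\end{proof}

Write $\phi(\tau)=f_2(s_2(\tau))$ for all $\tau\in\HH$, let $e_n=(8^n-1)/7$, and define
\begin{align*}
R(\tau)&=-19\phi(\tau)-4\phi(\tau+\tfrac12)+24\phi(2\tau)-12\phi(2\tau+\tfrac12),\\
R_n(\tau)&=15\sum_{k=0}^{n-1}e_{k+1}\,\phi(2^k\tau+\tfrac12)+e_{n+1}R(2^n\tau)-8e_nR(2^{n+1}\tau).
\end{align*}
The inverse relation in \cite[Theorem 2.3]{Ro} says that $G=R$ when $\Im\tau$ is large.

\begin{theorem}\label{inverse}
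Let $\tau\in\HH$ be arbitrary. Write $\tau=\gamma\omega$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\ZZ)$, $|\omega|\ge1$ and $|\Re\omega|\le\frac12$. Choose $\epsilon=\pm1$ with $\epsilon\Re\omega\ge0$, and $n\ge0$ with $2^n\Im\tau\ge\frac12$. Then
\begin{equation}\label{Ginverse}
G(\tau)=d(d+\epsilon c)\,R_n(\omega)+c(c+\epsilon d)\,R_n\left(\frac{-1}{\omega}\right)-\epsilon cd\,R_n\left(\frac{-1}{\omega-\epsilon}\right).
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{qrange} and the case $p=2$ of Eq.~\eqref{hecke} give
\begin{equation}\label{step}
15\phi(\sigma+\tfrac12)=G(\sigma)-9G(2\sigma)+8G(4\sigma)\qquad\text{if }\sigma+\tfrac12\in D(s_2).
\end{equation}
When $\Im\sigma\ge\frac12$, equations \eqref{qf2} and \eqref{step} apply at both $\sigma$ and $2\sigma$. Substituting them in the definition of $R$ gives $R(\sigma)=G(\sigma)$.

Next consider
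\[
W=\left\{\sigma\in\HH:\ |\Re\sigma|\le\Im\sigma,\ |\Re\sigma|\le|\sigma|^2\right\}.
\]
This set is stable under doubling. Its second condition says that $|\sigma\pm\frac12|\ge\frac12$, and its first keeps $\sigma$ out of the discs of radius $\frac12$ about the other points of $\frac12+\ZZ$. So Eq.~\eqref{step} holds on $W$. Since $e_{n+2}=9e_{n+1}-8e_n$, induction shows that for $\sigma\in W$
\[
G(\sigma)=15\sum_{k=0}^{n-1}e_{k+1}\phi(2^k\sigma+\tfrac12)+e_{n+1}G(2^n\sigma)-8e_nG(2^{n+1}\sigma).
\]
Thus $G(\sigma)=R_n(\sigma)$ whenever $\sigma\in W$ and $2^n\Im\sigma\ge\frac12$.

By Lemma \ref{parallelogram}, it remains to check these two conditions at the points of Eq.~\eqref{Ginverse} which have nonzero coefficient. Clearly $\omega\in W$. A point $-1/w$ lies in $W$ exactly when $|\Re w|\le\min(1,\Im w)$. This holds for $w=\omega$. It also holds for $w=\omega-\epsilon$, because with $x=|\Re\omega|$ we have $1-x\le\sqrt{1-x^2}\le\Im\omega$.

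If $cd=0$, then only one coefficient is nonzero, and its point has the same imaginary part as $\tau$. If $cd\ne0$, then
\[
|c\omega+d|^2-|\omega-\epsilon|^2\ge(c^2-1)+(d^2-1)-(|cd|-1)\ge0.
\]
Hence $|c\omega+d|\ge|\omega-\epsilon|\ge|\omega|\ge1$, and all three points have imaginary part at least $\Im\tau$.
\end{proof}

\begin{theorem}\label{main}
Let $u\in\CC$. Each of $60g_1(u)$, $8F_3(u)$, $3F_4(u)$, and, if $u\ne0$, $120g_2(u)$, is a finite integer combination of values
\[
f_2(v)=\Re\left[\log v-\frac8v\,{_5F_4}\left(\substack{\frac32,\frac32,\frac32,1,1\\2,2,2,2};\frac{64}{v}\right)\right]
\]
with $v$ algebraic over $\QQ(u)$. The combination is found by substituting Eq.~\eqref{Ginverse} in equations \eqref{qf3} through \eqref{qg2}. For $g_1$, $F_3$ and $F_4$ one can always take $n=2$. At the excluded point, $g_2(0)=\frac12f_4(0)$.
\end{theorem}

\begin{proof}
Choose $\tau$ above $u$ in the appropriate set $D(s)$, remembering that $g_1$ is even. Then apply Theorems \ref{qrange} and \ref{inverse}. Every argument has the form $v=s_2(\delta\tau)$ with $\delta\in GL_2^+(\QQ)$. The functions $s$ and $s_2\circ\delta$ are non-constant rational functions on a modular curve over $\overline{\QQ}$, so $v$ is algebraic over $\QQ(u)$. On $D(t_1^2)$, $D(s_3)$ and $D(s_4)$ we have $\Im\tau\ge\sqrt2/6>\frac18$, so $n=2$ suffices.

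Finally, $4+XY+XZ+YZ=|1+xy+xz+yz|^2$ on the torus. Therefore $g_2(0)=2\m(1+x+y+z)=\frac12f_4(0)$.
\end{proof}

The parallelogram law also gives short identities with rational arguments.

\begin{corollary}
Eq.~\eqref{eight} holds for all $x$ in a neighborhood of $\ii$.
\end{corollary}

\begin{proof}
Let $x$ be the elliptic modulus at $2\tau$, and let $\alpha=x^2$. The standard evaluations of $\eta_1$, $\eta_2$ and $\eta_4$ give
\[
s_2(\tau)=\frac{16}{\alpha(1-\alpha)},\qquad s_4(2\tau)=\frac{16(2-\alpha)^4}{\alpha^2(1-\alpha)}.
\]
At $\tau=(1+\ii)/2$ we have $x=\ii$ and $s_4(2\tau)=648$. Near that point Theorem \ref{qrange} gives
\[
\Psi(\tau):=15f_2(s_2(\tau))-6f_4(s_4(2\tau))=2G(2\tau)-G(\tau).
\]
The four points $\tau$, $\frac{\tau-1}{2\tau-1}$, $\frac{2\tau-1}{2\tau}$ and $\frac1{2-2\tau}$ all lie near $(1+\ii)/2$. By the modular and Landen transformations, their values of $\alpha$ are the four listed in Eq.~\eqref{eight}. Put $Q=2Q_{\ZZ+2\tau\ZZ}-Q_{\ZZ+\tau\ZZ}$. By Eq.~\eqref{GQ}, the four values of $\Psi$ are
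\[
Q(1),\qquad Q(2\tau-1),\qquad -2Q(\tau),\qquad -2Q(\tau-1).
\]
These sum to zero because $Q$ is a quadratic form.
\end{proof}

Eq.~\eqref{hecke} only connects functions of $\tau$ which differ by an affine map. No two of the four functions above are related in that way, and $\Psi$ is not identically zero. So Eq.~\eqref{eight} does not follow from the Hecke relation.

\section{All linear relations between the five Mahler measures}\label{all}

We first show that values of $f_3$ and $f_4$ inside $A_3$ and $A_4$ take part in no relation. This requires their Laplacians. Put
\[
\xi_3(u,u')=\frac{u^2u'^2}{16(u+u')^3},\qquad \xi_4(k,k')=\frac{27(k^2-k'^2)^2}{(kk'-16)^3}.
\]

\begin{lemma}\label{laplace}
For $u\in A_3$, and for $k^4\in A_4\setminus[0,256]$, we have
\begin{align*}
\Delta f_3(u)&=a_3(u,\bar u)\,{_2F_1}\left(\tfrac12,\tfrac12;1;1-\xi_3(u,\bar u)\right),\\
\Delta_k f_4(k^4)&=a_4(k,\bar k)\,{_2F_1}\left(\tfrac13,\tfrac23;1;1-\xi_4(k,\bar k)\right),
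\end{align*}
where $a_3$ and $a_4$ are nonzero algebraic functions.
\end{lemma}

\begin{proof}
The Laplacian of $u\mapsto\m(u-P)$ is $2\pi$ times the distribution of the values of $P$ on the torus.

For $f_3$ these values are $u=128\rho\cos^3\theta\,\e^{\ii\theta}$, so $\rho=\xi_3(u,\bar u)$. The angle $\theta$ is uniform on $(-\pi/2,\pi/2)$. The variable $\rho$ is independent of $\theta$ and is a product of two squared cosines, so it has density $\pi^{-1}\rho^{-1/2}\,{_2F_1}(\frac12,\frac12;1;1-\rho)$. The change of variables from $(\rho,\theta)$ to $u$ has an algebraic Jacobian, which proves the first formula.

For $f_4$, the addition formulas show that $(Xz+Y/z)/4$ has the same distribution as
\begin{equation}\label{P}
P=\cos\theta_1\cos\theta_2\cos\theta_3+\ii\sin\theta_1\sin\theta_2\sin\theta_3
\end{equation}
with independent uniform angles. Let $v=(\Re P)^2$ and $w=(\Im P)^2$. The mean of $v^mw^n$ is $\pi^{-3}B(a,b)^3$, where $a=m+\frac12$, $b=n+\frac12$ and $B$ is the beta function. We claim that the density of $(v,w)$ is
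\begin{equation}\label{density}
\frac{2\sqrt3}{\pi^2}\,\frac{{_2F_1}(\frac13,\frac23;1;1-\xi)}{\sqrt{vw}\,(1-v-w)}\qquad\text{on the set where }0<\xi:=\frac{27vw}{(1-v-w)^3}<1.
\end{equation}
It suffices to compare moments. For $0<\Re s<\frac12$ we have
\begin{gather*}
\int_0^1\xi^{s-1}\,{_2F_1}\left(\tfrac13,\tfrac23;1;1-\xi\right)\dd\xi=\frac{\Gamma(s)^2}{\Gamma(s+\frac13)\Gamma(s+\frac23)},\\
\iint_{\substack{v,w>0\\v+w<1}}\xi^{-s}\,\frac{v^{a-1}w^{b-1}}{1-v-w}\,\dd v\,\dd w=\frac{\Gamma(a-s)\Gamma(b-s)\Gamma(3s)}{27^s\,\Gamma(a+b+s)}.
\end{gather*}
The second transform decays exponentially on vertical lines, so Parseval's formula applies. With the triplication formula, it shows that the moment of \eqref{density} is
\[
\frac1{\pi^3}\cdot\frac1{2\pi\ii}\int_{\Re s=1/4}\frac{\Gamma(s)^3\Gamma(a-s)\Gamma(b-s)}{\Gamma(a+b+s)}\,\dd s.
\]
This equals $\pi^{-3}B(a,b)^3$ by Barnes' second lemma \cite[\S6.2]{Ba}. To finish, note that $\xi=\xi_4(k,\bar k)$ when $k=\pm4P$, and that the distribution of $P$ is symmetric in both axes.
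\end{proof}

In the next two statements $U$ is a disc, the $r_i$ are finitely many non-constant algebraic functions holomorphic on $U$, the pairs $(h_i,r_i)$ are distinct, and the $b_i$ are nonzero real numbers.

\begin{lemma}\label{interior}
Suppose that $h_i=f_{j_i}$, with $j_i\in\{3,4\}$ and $r_i(U)\subset A_{j_i}$. Then no nonempty sum $\sum b_ih_i(r_i(z))$ is harmonic on $U$.
\end{lemma}

\begin{proof}
Suppose that such a sum is harmonic, and shrink $U$ so that no $r_i$ takes real values. Put $\kappa_i=r_i$ if $j_i=3$, and $\kappa_i=r_i^{1/4}$ if $j_i=4$. Let $C$ be a compact Riemann surface on which $z$ and all the $\kappa_i$ are rational functions, and let $S=C\times\overline C$. We take the Laplacian and treat $z$ and $\bar z$ as independent variables. This gives a relation
\begin{equation}\label{rel}
\sum a_i\,y_i\big(\xi_{j_i}(\kappa_i,\bar\kappa_i)\big)=0
\end{equation}
on an open subset of $S$. Each $a_i$ is a nonzero algebraic function, and each $y_i$ is a nonzero solution of the corresponding hypergeometric equation. Among all nonempty relations of this shape, choose one with the fewest terms. It has at least two.

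Pass to a Zariski open subset of a finite cover of $S$, on which the $a_i$ are single-valued and the arguments avoid $0$, $1$ and $\infty$. Its fundamental group acts on the two-dimensional space $V_i$ of pulled-back solutions, through a subgroup of finite index in the hypergeometric monodromy group. Both monodromy groups are conjugate to subgroups of finite index in $SL_2(\ZZ)$, so $V_i$ is irreducible.

For $j_i=3$ the local monodromy has infinite order at $\xi=0,1,\infty$. For $j_i=4$ it has infinite order at $\xi=0,1$ and order $3$ at $\infty$. Consider the curves in $S$, other than fibers of the two projections, around which $V_i$ has infinite monodromy. Their union $T_i$ is the preimage under $(\kappa_i,\bar\kappa_i)$ of the curve $\Sigma_{j_i}\subset\PP^1\times\PP^1$, where
\begin{align*}
\Sigma_3&:\quad(u+u')\left(16(u+u')^3-u^2u'^2\right)=0,\\
\Sigma_4&:\quad(k'^2-k^2)\left(27(k^2-k'^2)^2-(kk'-16)^3\right)=0.
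\end{align*}

We claim that $T_i=T_l$ for any two indices in the minimal relation. Otherwise, after possibly exchanging $i$ and $l$, some power of a local loop acts trivially on $V_l$ but not on $V_i$. The vectors of $V_i$ fixed by all conjugates of this element form a proper invariant subspace, which must be zero. So some conjugate $g$ moves $y_i$. Applying $g-1$ to Eq.~\eqref{rel} removes the term $l$ and keeps the term $i$, contrary to minimality.

We now recover $r_i$ from $T_i$. Let $\Sigma_j(\kappa)$ be the set of second coordinates of the points of $\Sigma_j$ with first coordinate $\kappa$. For all but finitely many $u$, the set $\Sigma_3(u)=\{-u\}\cup\{ut:\beta(t)=u\}$ has four points. The monic polynomial with these roots ends in $4u^3u'+u^4$, so the set determines $u$. The quartic factor of $\Sigma_4$ has distinct roots at $k=0$, so for all but finitely many $k$ the set $\Sigma_4(k)$ has six points. Their monic polynomial begins $k'^6-\frac1{27}k^3k'^5-\frac{11}9k^2k'^4$, so the set determines $k$.

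The equality $T_i=T_l$ therefore forces $\kappa_i$ and $\kappa_l$ to have the same generic fibers. Hence $\kappa_l=M\circ\kappa_i$ for a M\"obius map $M$, and $(M,\overline M)$ carries $\Sigma_{j_i}$ onto $\Sigma_{j_l}$. Counting points gives $j_i=j_l=:j$. Moreover $M$ preserves the set of $\kappa$ for which $\Sigma_j(\kappa)$ is a single point, and also the set of $\kappa$ with $\bar\kappa\in\Sigma_j(\kappa)$.

For $j=4$ the first set is $\{\infty\}$, and the second is the union of the two axes and the astroid. So $M$ is multiplication by a fourth root of unity. For $j=3$ the first set is $\{0,\infty\}$, and the second is the union of the imaginary axis and the bounded loop $\partial A_3$, which passes through $0$. So $M$ is the identity. In both cases $(h_i,r_i)=(h_l,r_l)$, a contradiction.
\end{proof}

Let $J$ denote the modular invariant. Call a holomorphic map $\tau:U\to\HH$ \emph{admissible} if $J\circ\tau$ is a non-constant algebraic function. We will use the following case of the theorem of Pila and Tsimerman \cite[Theorem 1.3]{PT}. If $\omega_1,\dots,\omega_N$ are non-constant holomorphic maps $U\to\HH$, no two of which are related by $GL_2^+(\QQ)$, then the functions $\omega_n$, $J(\omega_n)$, $J'(\omega_n)$, $J''(\omega_n)$ generate a field of transcendence degree at least $3N+1$ over $\CC$. For admissible maps, it follows that the $\omega_n$ and $J'(\omega_n)$ are algebraically independent over $\CC(z)$.

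\begin{theorem}\label{complete}
Let $h_i\in\{f_2,f_3,f_4,g_1,g_2\}$, and suppose that on $U$
\begin{equation}\label{general}
\sum_i b_ih_i(r_i(z))=\ell_0+\sum_k\ell_k\log|a_k(z)|,
\end{equation}
where the $\ell_k$ are real and the $a_k$ are algebraic functions with no zeros or poles in $U$. Then:
\begin{enumerate}
\item[(a)] If $h_i=f_j$ with $j\in\{3,4\}$, then $r_i(U)$ does not meet $\overline A_j$.
\item[(b)] The right-hand side of Eq.~\eqref{general} is zero. On a smaller disc, use Theorem \ref{qrange} to write the left-hand side as a formal combination of symbols $G(\tau)$ with $\tau$ admissible. This formal sum is a linear combination of instances of equations \eqref{hecke} and \eqref{quad}.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) fails, then the open set $r_i(U)$ meets $A_j$. The exceptional segments and the curves $\partial A_j$ are nowhere dense. So on some smaller disc every term is either harmonic or of the kind in Lemma \ref{interior}, and at least one is of the second kind. This contradicts the lemma.

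For (b), shrink $U$ so that all arguments avoid the exceptional segments. They then lift holomorphically to the interiors of the sets $D(s)$, and the left-hand side becomes a sum $\sum n_lG(\tau_l)$ with $n_l$ real and $\tau_l$ admissible. Differentiating shows that $\sum n_lE_4(\tau_l)\tau_l'$ is algebraic.

\emph{Separation into classes.} Sort the $\tau_l$ into classes under $GL_2^+(\QQ)$. In a class with representative $\omega$, write $\tau_l=\gamma_l\omega$. To $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ attach the vector $v_\gamma=(c,d)$ and the lattice $L_\gamma\subset\QQ^2$ spanned by the rows. Put
\[
E_L(\tau)=\frac{(\vol L)^2}{2\zeta(4)}\sum_{0\ne(m,n)\in L}\frac1{(m\tau+n)^4}.
\]
This series is unchanged when $L$ is scaled, and
\[
E_4(\gamma\tau)\frac{\dd(\gamma\tau)}{\dd\tau}=E_{L_\gamma}(\tau)\frac{(c\tau+d)^2}{\det\gamma}.
\]
Thus the class contributes $\sum_{m=0}^2B_m(\omega)\,\omega^m\omega'$ to the derivative, where the $B_m$ are modular forms of weight $4$ on a congruence subgroup. Both $B_m(\omega)/J'(\omega)^2$ and $J'(\omega)\omega'$ are algebraic in $z$. So the contribution is a combination of the three functions $\omega^mJ'(\omega)$ with algebraic coefficients. By the theorem of Pila and Tsimerman, every $B_m$ vanishes in every class. In other words, each class satisfies
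\begin{equation}\label{tensor}
\sum_l n_l\,E_{L_{\gamma_l}}\otimes\frac{v_{\gamma_l}^2}{\det\gamma_l}=0,\qquad v_\gamma^2\in\Sym^2\RR^2.
\end{equation}

\emph{Translation to lattices.} Let $\mathcal L$ be the real vector space whose basis is the set of lattices in $\QQ^2$ up to scaling. Send the symbol $G(\gamma\omega)$ to
\[
[L_\gamma]\otimes v_\gamma^2/\det\gamma\in\mathcal L\otimes\Sym^2\RR^2.
\]
This map kills the relations \eqref{quad}. Those relations reduce all symbols with a given lattice $L$ to three, whose images form a basis of $[L]\otimes\Sym^2\RR^2$. Hence they span the kernel of the map. The relation \eqref{hecke} at $\tau=\gamma\omega$ is sent to $p\,K_p(L_\gamma)\otimes v_\gamma^2/\det\gamma$, where
\[
K_p(L)=\sum_{[L:L']=p}[L']-\left(p^2+p^{-1}\right)[L].
\]
These images span $\mathcal K\otimes\Sym^2\RR^2$, where $\mathcal K$ is the span of all the $K_p(L)$. In view of Eq.~\eqref{tensor}, it remains to prove that $\mathcal K$ is the kernel of $[L]\mapsto E_L$.

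\emph{Relations between Eisenstein series.} Differentiating Eq.~\eqref{hecke} shows that $\mathcal K$ lies in that kernel. Conversely, any finite set of lattices can be scaled into $\ZZ^2$ so that all quotients are cyclic of order dividing some $N$. Let $p^e$ exactly divide $N$. Let $I$ be the finite set of all such lattices whose index is not divisible by $p^e$. For $L\in I$, every lattice in $K_p(L)$ again has, after scaling, a cyclic quotient of order dividing $N$, with the same part prime to $p$. The matrix of coefficients of the elements of $I$ in these $K_p(L)$ is strictly diagonally dominant, since $p^2+p^{-1}>p+1$. So the elements of $I$ can be eliminated modulo $\mathcal K$.

After doing this for each $p\mid N$, only the lattices $L_v=\ZZ v+N\ZZ^2$ with $v\in\PP^1(\ZZ/N\ZZ)$ remain. The constant term of $E_{L_v}$ at the cusp belonging to a primitive vector $w$ is $N^{-2}$ times
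\[
\gcd(N,\det(v,w))^4=\sum_{\substack{d\mid N\\v=w\text{ in }\PP^1(\ZZ/d\ZZ)}}d^4\prod_{p\mid d}\left(1-p^{-4}\right).
\]
As a matrix in $v$ and $w$, each divisor $d$ contributes a positive semidefinite term, and $d=N$ contributes a positive multiple of the identity. Hence the $E_{L_v}$ are linearly independent, and the kernel is $\mathcal K$.

This proves the assertion about the formal sum. Since $G$ satisfies equations \eqref{hecke} and \eqref{quad}, both sides of Eq.~\eqref{general} vanish on the smaller disc. The right-hand side is harmonic, so it vanishes on $U$.
\end{proof}

\section{The exact range of Rogers' identities}\label{sharp}

The two arguments of $f_3$ in Eq.~\eqref{R2} are $\beta(-z/16)$ and $\beta(-4/z)$. Define
\[
\Omega=\left\{z:\ |z|>16,\ \ \beta(-z/16)\notin\overline A_3,\ \ \beta(-4/z)\notin\overline A_3\right\}.
\]

\begin{theorem}\label{rogersrange}
Eq.~\eqref{R1} holds for $|z|\ge3$, and Eq.~\eqref{R2} holds on $\overline\Omega$. The largest open sets on which they hold are $|z|>3$ and $\Omega$. The set $\Omega$ contains every $z$ with $|z|>16(2+\sqrt5)$. Its real points are those with $z<-16(2+\sqrt5)$ or $z>4(2+\sqrt5)$.
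\end{theorem}

\begin{proof}
We use the parameterizations from the proof of \cite[Theorem 2.5]{Ro}, which persist by analytic continuation. For $\tau$ in the interior of $D(t_1^2)$, let $z(\tau)$ be the root of $3(z+z^{-1})=t_1(\tau)$ with $|z|>1$. The arguments of $f_4$ in Eq.~\eqref{R1} are then $s_4(\tau)$ and $s_4(3\tau)$. If $z=t_2(\tau)$, the arguments of $f_3$ in Eq.~\eqref{R2} are $s_3(\tau)$ and $s_3(2\tau)$.

If $z=3w^2$, then $9(3+z^2)^4/z^6=(3w+w^{-3})^4$, and $3w+w^{-3}$ runs once counterclockwise around the astroid as $w$ runs around the unit circle. So the first argument in Eq.~\eqref{R1} lies on $\partial A_4$ when $|z|=3$. Likewise the first argument in Eq.~\eqref{R2} lies on $\partial A_3$ when $|z|=16$. The sets
\[
D_j^*=\{\tau\in D(s_j):s_j(\tau)\notin\overline A_j\}
\]
are connected modulo $\ZZ$, and they lie in the interiors of $D(t_1^2)$ for $j=4$ and of $D(t_2)$ for $j=3$. It follows that
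\begin{equation}\label{bounds}
|z(\tau)|>3\ \text{ on }D_4^*,\qquad |t_2(\tau)|>16\ \text{ on }D_3^*.
\end{equation}

\emph{Validity.} By the argument principle, $3w+w^{-3}$ lies outside the closed astroid when $|w|>1$. For $|z|>3$ the second argument in Eq.~\eqref{R1} has modulus greater than $256$. So both sides of Eq.~\eqref{R1} are harmonic on $|z|>3$, and they agree there.

Given $z\in\Omega$, choose $\tau\in D_3^*$ with $s_3(\tau)=\beta(-z/16)$. The equation $\beta(t)=s_3(\tau)$ has only one root with $|t|>1$, so \eqref{bounds} gives $t_2(\tau)=z$. Since $\Im\tau\ge1/\sqrt{12}$, we have $2\tau\in D(s_3)$. Eq.~\eqref{R2} now follows from Theorem \ref{qrange}. Both identities extend to the boundary by continuity.

\emph{Maximality.} Let $\Phi_j(\tau)$ be the expression for $f_j(s_j(\tau))$ given by Eq.~\eqref{qf3} or \eqref{qf4}, regarded as a function on all of $\HH$. Then $\partial\Phi_j/\partial\tau$ is a constant multiple of $E(\tau)=N^2E_4(N\tau)-E_4(\tau)$, where $N=3$ for $j=3$ and $N=2$ for $j=4$. For $\gamma\in\Gamma_0(N)+$ we have $E(\gamma\tau)\gamma'(\tau)^2=\pm E(\tau)$. Wherever $s_j(\tau)\notin\overline A_j$, we locally have $f_j(s_j(\tau))=\Phi_j(\gamma\tau)$, with $\gamma\tau\in D_j^*$. Therefore
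\[
\frac{\partial}{\partial\tau}f_j(s_j(\tau))=p(\tau)\frac{\partial\Phi_j}{\partial\tau},\qquad p=\pm1/\gamma'.
\]
The polynomial $p$ is constant only if $\gamma$ is a translation. In that case $p=1$ and $\tau\in D_j^*$.

The complements of $\{|z|>3\}$ and of $\Omega$ are the closures of their interiors. So it is enough to rule out a disc contained in one of these complements, and we may assume that $g_1$ or $g_2$ is harmonic there. Suppose the identity holds on such a disc. By Theorem \ref{complete}(a), both arguments of $f_j$ avoid $\overline A_j$. Lift to the interior of $D(t_1^2)$ or $D(t_2)$, where
\[
20g_1=\Phi_4(\tau)+3\Phi_4(3\tau),\qquad 15g_2=-\Phi_3(\tau)+8\Phi_3(2\tau),
\]
and differentiate the identity. For $m=2,3$ the function $E(\tau)/E(m\tau)$ is periodic and non-constant, so it is not rational. We may therefore compare the polynomial coefficients of $E(\tau)$.

In Eq.~\eqref{R1} with $|z|<1$ the two arguments are interchanged, and we get $3p=1$, which is impossible. In the remaining cases we get $p=1$, so $\tau\in D_j^*$. Then \eqref{bounds} gives $|z|>3$ or $z\in\Omega$, a contradiction.

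\emph{The radius.} Suppose that $\beta(t)=\beta(w)$ with $|w|=1$ and $t\ne w$. Then $w^2t^2-(3w+1)t-w=0$, so $\sqrt5-2\le|t|\le\sqrt5+2$. Each of the two regions complementary to this annulus contains a pole of $\beta$, and is therefore mapped outside $\overline A_3$. This gives the stated radius. The real points follow from $\overline A_3\cap\RR=[0,128]$ and $\beta(2\pm\sqrt5)=128$.
\end{proof}

\section{A formula for $f_4(u)$ when $0<u\le256$}\label{inside}

Samart conjectured that $f_4(81)=40L'(\eta_1^3\eta_7^3,0)$ \cite{Sa1}. The right-hand side is known to equal $F_4(81)$ \cite{Fe,Z1}, so Proposition \ref{exact} proves the strict inequality which Zheng found numerically. The next theorem supplies the true value.

\begin{theorem}
Eq.~\eqref{f4series} holds for $0<u\le256$.
\end{theorem}

\begin{proof}
Put $\mu(t)=\frac14f_4(256t^4)$, and take $P$ from Eq.~\eqref{P}. The symmetries $P\mapsto-P$ and $P\mapsto\overline P$ show that for real $t$
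\[
\mu(t)=\log4+\frac4{\pi^3}\int_{[0,\pi/2]^3}\log|t^2-P^2|\,\dd\theta.
\]
On this cube $\Im P^2\ge0$. So the integral is harmonic for $t$ in the open fourth quadrant, and by monotone convergence it has $\mu$ as its boundary value on $(0,1)$. In that quadrant it is the real part of a primitive of $8\pi^{-3}C(t)$, where
\[
C(t)=\int_{[0,\pi/2]^3}\frac{t\,\dd\theta}{t^2-P^2}.
\]
For $|t|>1$ we have $C(t)=\sum_{N\text{ even}}M_Nt^{-N-1}$, where $M_N$ is the integral of $P^N$ over the cube. We will find a differential equation for $\mu$, and then the initial conditions.

\emph{The moments.} The real part of $M_N$ is $\pi^3/8$ times the mean of $P^N$ on the whole torus. That mean is $4^{-N}N!/(N/4)!^4$ if $4\mid N$, and zero otherwise. For $N=2n+2$, the binomial theorem gives
\[
\Im M_N=\frac{N!\,S_n}{8\cdot4^n\,(n+1)!^3},\qquad S_n=\sum_{a+b=n}(-1)^au_au_b,\qquad u_a=\frac{a!^2}{(\frac32)_a}.
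\]
By symmetry $S_n=0$ for odd $n$. For even $n$, put $s=n+2$ and
\[
T_a=\left((a+1)(s-a)+s(s+\tfrac12)\right)u_au_{n+1-a}.
\]
Dividing by $u_au_b$, one checks that
\[
T_a+T_{a+1}=(s+1)u_{a+1}u_{b+1}+s^3u_au_b\qquad(a+b=n).
\]
The alternating sum over $a$ telescopes, and gives
\[
(s+1)S_{n+2}-s^3S_n=-\frac{s(4s+3)}{2s+1}\,u_{n+1}.
\]
Altogether $M_2=\ii/4$, and
\[
(N+4)^3M_{N+4}-(N+1)(N+2)(N+3)M_N=
\begin{cases}0&N\equiv0\pmod4,\\-\ii\left(4+\frac6{N+2}\right)&N\equiv2\pmod4.\end{cases}
\]

\emph{The differential equation.} Let $\Lambda=\partial_t^3-t(t\partial_t+1)^3$. The recurrence says that
\[
\Lambda C=\frac{\ii}{t^2}\left(2-\frac4{t^4-1}+\frac32\log\left(1-t^{-4}\right)\right)
\]
for large $t$, and hence throughout the fourth quadrant. The leading coefficient of $\Lambda$ is $1-t^4$, so $C$ continues analytically across $(0,1)$. On that interval the logarithm has imaginary part $-\pi$. Taking real parts gives
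\begin{equation}\label{ode}
\Lambda\mu'=\frac{12}{\pi^2t^2}\qquad(0<t<1).
\end{equation}
Now put $c(s)=256^s\Gamma(s)^4/\Gamma(4s+1)$, and
\[
\nu(t)=-\frac3{16\pi^4}\,\frac{\dd}{\dd s}\sum_{n=0}^\infty c(n+s)\,t^{4n+4s}\bigg|_{s=1/2}.
\]
When $\Lambda\partial_t$ is applied to the sum, it telescopes to $256^s\Gamma(s)^4t^{4s-4}/\Gamma(4s-3)$. The derivative of this at $s=\frac12$ is $-64\pi^2t^{-2}$. So $\nu$ also satisfies Eq.~\eqref{ode}, and its first term shows that
\[
\nu'(t)=\frac{12}{\pi^2}\,t(1-\log t)+O(t^5|\log t|).
\]

\emph{The initial conditions.} Let $v=|\cos\theta_1\cos\theta_2|$ and $w=|\sin\theta_1\sin\theta_2|$. Their joint density on the triangle $v,w>0$, $v+w<1$ is
\[
\frac8{\pi^2}\left((1+w)^2-v^2\right)^{-1/2}\left((1-w)^2-v^2\right)^{-1/2}.
\]
By Jensen's formula, the mean of $\log|t+P|$ over $\theta_3$ is constant for $0\le t\le v$, and has derivative $(t^2-v^2+w^2)^{-1/2}$ for $t>v$. With $\delta=\sqrt{t^2-v^2}$, we obtain
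\[
\mu'(t)=\frac8{\pi^2}\int_0^t\int_0^{1-v}\frac{\dd w\,\dd v}{\sqrt{(\delta^2+w^2)\left((1+w)^2-v^2\right)\left((1-w)^2-v^2\right)}}.
\]
Split the inner integral at $w=\frac12$. Up to factors $1+O(t^2)$, the two pieces are
\begin{align*}
\int_0^{1/2}\frac{\dd w}{(1-w^2)\sqrt{\delta^2+w^2}}&=-\log\delta+\tfrac12\log\tfrac43+O(\delta^2|\log\delta|),\\
\int_{1/2}^{1-v}\frac{\dd w}{w(1+w)\sqrt{(1-w)^2-v^2}}&=-\tfrac12\log v+\log2-\tfrac12\log\tfrac43+O(v^2|\log v|).
\end{align*}
Since $\int_0^t\log\left(2/(\delta\sqrt v)\right)\dd v=\frac32t(1-\log t)$, it follows that $\mu'-\nu'=O(t^3|\log t|)$.

The difference $\mu'-\nu'$ is annihilated by $\Lambda$, which has order three and an ordinary point at $t=0$. Hence $\mu'=\nu'$. Smyth's evaluation \cite[Appendix 1]{Bo1} gives $\mu(0)=\m(1+x+y+z)=7\zeta(3)/(2\pi^2)$. Carrying out the differentiation in $\nu$ now yields Eq.~\eqref{f4series} for $0<u<256$. Near $u=256$ the terms of the series are uniformly $O(n^{-5/2})$, so the endpoint follows by continuity.
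\end{proof}

Summing the series at $u=81$ gives $f_4(81)=4.16553\ldots$, in agreement with the numerical integration in \cite{Z1}.

\section{Conclusion}

Two questions remain. Theorem \ref{complete} concerns relations which hold on a disc, and it says nothing about accidental relations at isolated algebraic points. In particular, we do not know whether $f_4(81)$ is a combination of $L$-values. It would also be interesting to find an analogue of Eq.~\eqref{f4series} for $-16<u<0$, which is the rest of $A_4\cap\RR$.

\end{document}
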